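\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmG}{Theorem G}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Lo}{\mathbb L}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\pmt}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Curvatures of generalized cuspidal edges]
{Short proofs of the curvature theorems for generalized cuspidal edges
in the Lorentz-Minkowski $3$-space}
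\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukui, Kinoshita, Pei, Umehara and Yu determined how the curvatures of a
generalized cuspidal edge in $\Lo^3$ behave near its singular curve.
We give short proofs of their three main theorems and correct three
clauses in the statements. The deepest theorem concerns edges of order
four. We view such an edge as a two-sheeted graph and differentiate the
horizontal part of its unit normal. This gives an exact formula for the
Weingarten matrix, from which the theorem can be read off. The other two
theorems, including the fact that a cuspidal edge with bounded mean
curvature runs along a light-like curve, need no Taylor expansion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Let $\Lo^3$ be $\R^3$ with the inner product $\inner{\ }{\ }$ of
signature $(++-)$, and let $I$ be an open interval. All maps are of class
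$C^\infty$.

\begin{Definition}
A map $f:I\times(-\delta,\delta)\to\Lo^3$ is a {\it generalized cuspidal
edge} along $\Gamma(s):=f(s,0)$ if, on $\Sigma:=I\times\{0\}$, the
derivative $f_t$ vanishes and $f_s,f_{tt}$ are linearly independent.
A point $p\in\Sigma$ is a {\it cuspidal edge singular point} if the germ
of $f$ at $p$ is right-left equivalent to $(s,t^2,t^3)$. If every point
of $\Sigma$ is of this kind, $f$ is a {\it cuspidal edge}.
\end{Definition}

Fix such an $f$ and a point $p=(s_0,0)$. Let $\Delta$ be the determinant
of the first fundamental form. The {\it order} $i_p$ is the order of
vanishing of $\Delta(s_0,t)$ at $t=0$. We put
$$
\sigma^C(p):=\sgn\det(\Gamma',f_{tt},\Gamma'')|_p
$$
and call $p$ {\it generic} if $\sigma^C(p)\ne0$. The curve $\Gamma$ has
{\it type} $S$, $T$ or $L$ if $\Gamma'$ is everywhere space-like,
time-like or light-like, respectively. Statements about the Gaussian
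curvature $K$, the mean curvature $H$ and the principal curvatures refer
to the regular points that are not light-like.

The results below are due to Fukui, Kinoshita, Pei, Umehara and Yu
\cite{FKPUY}, and we keep their lettering. The clauses marked $\dagger$
are false as printed in the introduction of \cite{FKPUY}. We state them
in corrected form and explain the changes in Section~\ref{sec:ex}.

For $\Gamma$ of type $S$ or $T$, the {\it cuspidal direction} is
$$
\mb d(s):=f_{tt}(s,0)-
\frac{\inner{f_{tt}(s,0)}{\Gamma'(s)}}{\inner{\Gamma'(s)}{\Gamma'(s)}}\,
\Gamma'(s).
$$
If $\mb d$ is not light-like, take the unit normal $\nu$ with
$\det(\Gamma',\mb d,\nu)>0$. The {\it limiting normal curvature}
$\kappa_\nu$ is the $\nu$-component of
$\Gamma''/|\inner{\Gamma'}{\Gamma'}|$ in the basis $\Gamma',\mb d,\nu$.

\begin{ThmA}
Let $\Gamma$ be of type $S$ or $T$. The following hold on a small
neighborhood $V_p$ of $p$.
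\begin{enumerate}
\item If $\Gamma$ is of type $S$ and $\mb d(s_0)$ is space-like, then $f$
is space-like.
\item If $\Gamma$ is of type $T$, or if $\mb d(s_0)$ is time-like, then
$f$ is time-like.
\item $\!\!{}^\dagger$ If $\mb d(s_0)$ is light-like and $p$ is a
cuspidal edge singular point, then $f$ changes its causal type across a
regular curve through $p$ transversal to $\partial_t$. This curve is
$\Sigma$ if $\mb d$ is light-like for all $s$ near $s_0$.
\item If $\mb d(s_0)$ is not light-like, then
$\sgn\kappa_\nu(s_0)=\sigma^C(p)$.
\item If $\mb d(s_0)$ is not light-like, then $i_p=2$. Otherwise
$i_p\ge3$, with equality exactly when $p$ is a cuspidal edge singular
point.
\item If $p$ is a cuspidal edge singular point, or a limit of such
points, then $H$ is unbounded near $p$.
\end{enumerate}
If $p$ is a cuspidal edge singular point, then moreover:
\begin{enumerate}
\setcounter{enumi}{6}
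\item $\!\!{}^\dagger$ If $p$ is generic, then $K$ is unbounded and has
opposite signs on the two sides of $\Sigma$.
\item The principal curvatures are real, and one of them is unbounded.
The other is bounded if $i_p=2$, and unbounded if $i_p=3$ and $p$ is
generic.
\item There are no umbilical or quasi-umbilical points.
\end{enumerate}
\end{ThmA}

\begin{CorB}
If a cuspidal edge has bounded mean curvature, then $\Gamma$ is of
type~$L$.
\end{CorB}

Now let $\Gamma$ be of type $L$. As in \cite{FKPUY}, we normalize it as
$\Gamma(s)=(\gamma(s),s)$, where $\gamma$ is a unit-speed curve in the
$xy$-plane. Let $\mb e$, $\mb n$ and $\kappa$ be the unit tangent, the
left unit normal and the curvature of $\gamma$, and put $\mb v:=(0,0,1)$.
Thus
$$
\Gamma'=\mb e+\mb v,\qquad \Gamma''=\mb e'=\kappa\mb n,\qquad
\mb n'=-\kappa\mb e.
$$

\begin{ThmD}
Let $\Gamma$ be of type $L$ with $\Gamma''\ne\mb 0$, and let every point
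of $\Sigma$ have order two. Then $p$ is generic, and near $p$ the map $f$
is time-like with bounded $H$. If $p$ is a cuspidal edge singular point,
the following also hold near $p$: $K$ is unbounded and changes sign
across $\Sigma$; both principal curvatures are unbounded; they are real
on one side of $\Sigma$ and non-real on the other; and there are no
umbilical or quasi-umbilical points.
\end{ThmD}

\begin{Definition}
We say that $f$ is {\it of order four} if $\Gamma$ is of type $L$ and
every point of $\Sigma$ has order four. Such an $f$ is of {\it convex}
(resp.\ {\it concave}) {\it type} at $p$ if its Euclidean singular
curvature there is positive (resp.\ negative). This curvature is
$\Gamma''\cdot\mb u/(\Gamma'\cdot\Gamma')$, where the dot is the
Euclidean inner product and $\mb u$ is the Euclidean unit vector in the
direction of the part of $f_{tt}$ Euclidean-orthogonal to $\Gamma'$.
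\end{Definition}

For $f$ of order four, cut its image by the plane through $\Gamma(s)$
spanned by $\mb n(s)$ and $\mb v$. The section is a generalized cusp
pointing in the direction $\sigma\mb n(s)$, where $\sigma=\pm1$ (see the
appendix). Its {\it $\mu$-function} (cf.\ \cite{SU}) is defined by
writing it, in the basis $\sigma\mb n,\sigma\mb v$, as
\begin{equation}\label{eq:mu}
w\longmapsto\int_0^w u\,\big(\cos\lambda(u),\sin\lambda(u)\big)\,du,
\qquad \lambda(w)=\int_0^w\mu(s,u)\,du,
\end{equation}
with $w$ increasing with $t$. We write
$\mu(s,w)=\mu_0(s)+\mu_1(s)w+O(w^2)$. The next theorem is the one that
\cite{FKPUY} singles out as its deepest result.

\begin{ThmG}
Let $f$ be of order four. The following hold on a small neighborhood
$V_p$ of $p$.
\begin{enumerate}
\item[(a)] The two sides of $\Sigma$ have the same causal type.
\item[(b)] $H$ is bounded if and only if
$3\kappa\mu_1=8\mu_0\mu_0'+3\sigma\kappa'$ on $\Sigma\cap V_p$.
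\item[(c)] There are no umbilical points.
\item[(d)] $p$ is a cuspidal edge singular point if and only if
$\mu_0(s_0)\ne0$.
\end{enumerate}
If $\kappa(s_0)\ne0$, then moreover:
\begin{enumerate}
\item If $f$ is space-like off $\Sigma$, then it is of concave type and
$K>0$.
\item If $f$ is time-like off $\Sigma$, then $K>0$ for convex type and
$K<0$ for concave type. If in addition $p$ is not a cuspidal edge
singular point, then $f$ is of convex type and $K>0$.
\item $\!\!{}^\dagger$ $K$ diverges, with the same sign on both sides of
$\Sigma$, and both principal curvatures are unbounded. They are real for
concave type and non-real for convex type.
\item There are no quasi-umbilical points.
\end{enumerate}
\end{ThmG}

Theorem G extends results of Akamine \cite{A} on minfaces and of Umehara
and Yamada \cite{UY} on maxfaces. For the Euclidean counterpart of
Theorem A, see \cite{F,MSUY,T}. The proofs in \cite{FKPUY} choose an
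orthonormal frame for each causal case, expand both fundamental forms in
$t$, and multiply the expansions. For Theorem G this is carried to the
terms of degree five, since the expected leading terms cancel.

Our proof of Theorem G computes neither the second fundamental form nor
the inverse of the first. Each side of $\Sigma$ is a graph over the
$xy$-plane, so the Weingarten matrix $W$ is determined by the horizontal
part of the unit normal. One component of that part has a simple pole
along $\Sigma$, and the other is smooth. Hence $t^2W$ is smooth, and on
$\Sigma$ it is a non-zero multiple of
$$
\pmt{0&1\\-\sigma\kappa&0}.
$$
This accounts for (c) and (1)--(4), and the trace of the same formula
gives (b). Differentiating the normal of a graph is of course classical,
and our coordinates are a variant of those in \cite[(5.2)]{FKPUY}.

For Theorems A and D we work in the frame $f_s,\,f_t/t$. This device is
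standard for frontals (cf.\ \cite{M,MSUY,T}), and \cite{FKPUY} uses it to
construct the normal. Formulas of the form \eqref{eq:HK} were obtained by
Xu and Chen \cite[Section 3]{XC} for lightcone framed surfaces, and were
applied there to bounded and unbounded principal curvatures. We observe
that they handle all cases of Theorems A and D together. No result of
\cite{FKPUY} is used. Apart from elementary surface theory and the
definition \eqref{eq:mu}, we rely only on the standard criterion for
cuspidal edges (Fact~\ref{fact}).

Section 1 fixes notation. Section 2 proves Theorem A, Corollary B and
Theorem D. Section 3 proves Theorem G and is independent of Section 2.
Section 4 explains the corrections. The appendix constructs the
coordinates used in Section 3.

\section{Preliminaries}

\subsection{Regular surfaces in $\Lo^3$}
At a regular point that is not light-like, let $\nu$ be a unit normal and
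put $\varepsilon:=\inner\nu\nu$. Then $\varepsilon=1$ at time-like points
and $\varepsilon=-1$ at space-like points. The {\it Weingarten matrix}
$W$ and the curvatures are given by
\begin{equation}\label{eq:W}
(\nu_s,\nu_t)=-(f_s,f_t)W,\qquad K=\varepsilon\det W,\qquad 2H=\tr W.
\end{equation}
Equivalently, $W=\mathrm{I}^{-1}\mathrm{II}$ in terms of the two
fundamental forms. The principal curvatures are the eigenvalues of $W$.
A point is {\it umbilical} if $W$ is a scalar matrix, and
{\it quasi-umbilical} if $W$ has a double eigenvalue but is not scalar.
None of our assertions about $W$, $K$ or $H$ depends on the sign of
$\nu$.

We write $O(t^k)$ for $t^k$ times a smooth function. The neighborhood
$V_p$ is always a small rectangle, and the functions considered are
smooth on its closure.

\subsection{Generalized cuspidal edges}
Write $f_t=t\xi$. Then $\xi$ is smooth, and on $\Sigma$ we have
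$\xi=f_{tt}$ and $2\xi_t=f_{ttt}$. Near $p$ the vectors $f_s,\xi$ are
independent and span the (limiting) tangent plane. Put
\begin{gather*}
E:=\inner{f_s}{f_s},\quad F:=\inner{f_s}{\xi},\quad G:=\inner\xi\xi,
\quad D:=EG-F^2,\\
L:=\det(f_s,\xi,f_{ss}),\quad M:=\det(f_s,\xi,\xi_s),\quad
N:=\det(f_s,\xi,\xi_t).
\end{gather*}
Thus $\Delta=t^2D$ and $\sigma^C(p)=\sgn L(p)$. The map $f$ is space-like
where $D>0$ and time-like where $D<0$.

\begin{Fact}[{\cite[Proposition 1.3]{KRSUY}; see also
\cite[Section 1]{MSUY}}]\label{fact}
Let a map $f$ from a plane domain to $\R^3$ have a smooth Euclidean unit
normal $m$. Let $p$ be a singular point at which the differential of
$\det(f_s,f_t,m)$ is non-zero. Then $p$ is a cuspidal edge singular point
if and only if $(f,m)$ is an immersion at $p$ and $\ker df_p$ is
transversal to the singular curve.
\end{Fact}

\begin{Lemma}\label{lem:N}
The point $p$ is a cuspidal edge singular point if and only if
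$N(p)\ne0$.
\end{Lemma}

\begin{proof}
Let $m$ be a Euclidean unit normal to $f_s$ and $\xi$. Since
$\det(f_s,f_t,m)=t\det(f_s,\xi,m)$ and $\ker df_p=\R\partial_t$,
Fact~\ref{fact} reduces the condition to $m_t(p)\ne\mb0$. At $p$ we have
$m_t\cdot m=0$ and $m_t\cdot f_s=-m\cdot f_{st}=0$, while
$m_t\cdot\xi=-m\cdot\xi_t$ is a non-zero multiple of $N$.
\end{proof}

\section{Proof of Theorems A and D}

\subsection{The Weingarten matrix}
Define $\eta$ by $\inner\eta{\mb x}=\det(f_s,\xi,\mb x)$ for all $\mb x$.
It is a nowhere vanishing normal field with $\inner\eta\eta=-D$. On each
side of $\Sigma$ we use the coordinates $s$ and $\tau:=t^2/2$, for which
$$
f_\tau=\xi,\qquad f_{s\tau}=\xi_s,\qquad f_{\tau\tau}=\xi_t/t.
$$
In these coordinates, with $\nu=\eta/|D|^{1/2}$, the formula
$W=\mathrm I^{-1}\mathrm{II}$ reads
\begin{equation}\label{eq:A}
W=\frac{A}{tD|D|^{1/2}},\qquad
A:=\pmt{G&-F\\-F&E}\pmt{tL&tM\\tM&N}.
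\end{equation}
The matrix $A$ is smooth across $\Sigma$, and $\det A=tD(LN-tM^2)$.
Since $\varepsilon=-\sgn D$, we get
\begin{equation}\label{eq:HK}
2H=\frac{EN+t(GL-2FM)}{tD|D|^{1/2}},\qquad K=\frac{tM^2-LN}{tD^2}.
\end{equation}

\subsection{Curves of type $S$ or $T$}

\begin{proof}[Proof of Theorem A and Corollary B]
Here $E(p)\ne0$. On $\Sigma$ we have $\mb d=\xi-(F/E)f_s$, and so
$$
D=E\inner{\mb d}{\mb d},\qquad L=\det(\Gamma',\mb d,\Gamma'').
$$
A non-zero vector orthogonal to a time-like vector is space-like, so the
first identity gives (1), (2) and the first part of (5). When $\mb d$ is
not light-like, the second identity becomes
$L=|E|\kappa_\nu\det(\Gamma',\mb d,\nu)$, which gives (4).

Suppose that $\mb d(s_0)$ is light-like, that is, $D(p)=0$. Then the
normal $\eta(p)$ is light-like, hence tangent: $\eta(p)=c_1f_s+c_2\xi$.
Here $c_2\ne0$ because $f_s$ is not light-like. As $f_{st}(p)=\mb0$, we
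have at $p$
$$
D_t=-2\inner{\eta_t}{\eta}=-2\det(f_s,\xi_t,\eta)=2c_2N.
$$
With Lemma~\ref{lem:N} this completes (5). It also gives (3), by the
implicit function theorem applied to $D$.

Now let $p$ be a cuspidal edge singular point, so that $EN\ne0$ at $p$.
By (5), $D(s_0,t)\ne0$ for small $t\ne0$. Then (7) and the first case of
(6) are immediate from \eqref{eq:HK}. The second case of (6) follows,
since a neighborhood of a limit point contains points of the first kind
in (6).

The eigenvalues of $A(p)$ are $EN\ne0$ and $0$. Hence near $p$ the
eigenvalues of $A$ are real and distinct, and one of them, say $\rho$,
stays away from zero. By \eqref{eq:A} the principal curvatures are real,
distinct, and equal to
$$
\frac{\rho}{tD|D|^{1/2}}\qquad\text{and}\qquad
\frac{LN-tM^2}{\rho\,|D|^{1/2}}.
$$
This proves (8) and (9).

Finally, if $\Gamma'(s_0)$ is not light-like, then $\Gamma$ is of type
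$S$ or $T$ near $s_0$. So (6) implies Corollary B.
\end{proof}

\subsection{Curves of type $L$ and points of order two}

\begin{proof}[Proof of Theorem D]
On $\Sigma$ we have $E=0$ and $D=-F^2$, and $D\ne0$ because the order is
two. So $f$ is time-like near $p$, and $\xi(p)$ does not lie in the plane
$(\Gamma')^\perp$. This plane is spanned by $\Gamma'$ and $\Gamma''$,
whence $L(p)\ne0$. Since $E=O(t)$, formula \eqref{eq:HK} shows that $H$
is bounded. If $N(p)\ne0$, it also shows that $-tK$ and $t(H^2-K)$ tend
to $LN/D^2\ne0$ at $p$. The remaining assertions follow, because the
principal curvatures are $H\pm\sqrt{H^2-K}$.
\end{proof}

\section{Proof of Theorem G}\label{sec:G}

Let $f$ be of order four. By Proposition~\ref{prop:NF} we may assume near
$p$ that
\begin{equation}\label{eq:NF}
f=\Gamma(s)+\frac{\sigma t^2}{2}\,\mb n(s)+\sigma y(s,t)\,\mb v,\qquad
y=\frac{\mu_0}{3}t^3+\frac{\mu_1}{8}t^4+O(t^5),
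\end{equation}
and convex (resp.\ concave) type means $\sigma\kappa>0$
(resp.\ $\sigma\kappa<0$). With $J:=1-\sigma\kappa t^2/2$ we have
\begin{equation}\label{eq:df}
f_s=J(\mb e+a\mb v),\qquad f_t=\sigma t(\mb n+b\mb v),
\end{equation}
where the slopes $a$ and $b$ are
$$
a=\frac{1+\sigma y_s}{J}
=1+\frac{\sigma\kappa}{2}t^2+\frac{\sigma\mu_0'}{3}t^3+O(t^4),\qquad
b=\frac{y_t}{t}=\mu_0t+\frac{\mu_1}{2}t^2+O(t^3).
$$
Consequently $a^2+b^2-1=t^2B$, where
\begin{equation}\label{eq:B}
B=\sigma\kappa+\mu_0^2+
\Big(\frac23\sigma\mu_0'+\mu_0\mu_1\Big)t+O(t^2).
\end{equation}
By \eqref{eq:df}, $\Delta=J^2t^2(1-a^2-b^2)=-J^2t^4B$. Since the order is
four, $B$ has no zeros near $p$. A unit normal is
$$
\nu=\frac{a\mb e+b\mb n+\mb v}{t|B|^{1/2}},\qquad \varepsilon=\sgn B.
$$
Its projection to the $xy$-plane is $(\alpha/t)\mb e+\beta\mb n$, where
$$
\alpha:=a|B|^{-1/2},\qquad \beta:=(b/t)|B|^{-1/2}
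$$
are smooth across $\Sigma$. The $s$- and $t$-derivatives of this
projection are
$$
\Big(\frac{\alpha_s}{t}-\kappa\beta\Big)\mb e+
\Big(\frac{\kappa\alpha}{t}+\beta_s\Big)\mb n,\qquad
\Big(\frac{\alpha_t}{t}-\frac{\alpha}{t^2}\Big)\mb e+\beta_t\mb n,
$$
while $f_s$ and $f_t$ project to $J\mb e$ and $\sigma t\mb n$. So the
first equation of \eqref{eq:W} gives the exact formula
\begin{equation}\label{eq:key}
t^2W=\pmt{t(t\kappa\beta-\alpha_s)/J&(\alpha-t\alpha_t)/J\\[2pt]
-\sigma(\kappa\alpha+t\beta_s)&-\sigma t\beta_t}.
\end{equation}
Thus $t^2W$, $t^4K$ and $tH$ extend smoothly across $\Sigma$, and on
$\Sigma$
\begin{equation}\label{eq:lim}
t^2W=\frac1{|B|^{1/2}}\pmt{0&1\\-\sigma\kappa&0},\qquad
t^4K=\frac{\sigma\kappa}{B},\qquad
2tH=-(\alpha_s+\sigma\beta_t).
\end{equation}

\begin{proof}[Proof of Theorem G]
Assertion (a) holds because $B$ has constant sign near $p$. The first
matrix in \eqref{eq:lim} is not scalar, which gives (c). On $\Sigma$,
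$$
2N=\det(f_s,f_{tt},f_{ttt})
=\det(\mb e+\mb v,\ \sigma\mb n,\ 2\sigma\mu_0\mb v)=2\mu_0,
$$
so Lemma~\ref{lem:N} gives (d).

Since $tH$ is smooth, $H$ is bounded on $V_p$ exactly when $tH$ vanishes
on $\Sigma\cap V_p$. On $\Sigma$ we have $a=1$, $b/t=\mu_0$ and
$(b/t)_t=\mu_1/2$. Together with \eqref{eq:B} this yields
\begin{align*}
2B|B|^{1/2}(\alpha_s+\sigma\beta_t)
&=-B_s+\sigma\mu_1B-\sigma\mu_0B_t\\
&=-(\sigma\kappa'+2\mu_0\mu_0')+(\kappa\mu_1+\sigma\mu_0^2\mu_1)
-\big(\tfrac23\mu_0\mu_0'+\sigma\mu_0^2\mu_1\big)\\
&=\kappa\mu_1-\tfrac83\mu_0\mu_0'-\sigma\kappa',
\end{align*}
which proves (b).

Now let $\kappa(s_0)\ne0$. By \eqref{eq:lim}, $K$ diverges and has the
sign of $\sigma\kappa/B$ on both sides of $\Sigma$. Recall that
$B=\sigma\kappa+\mu_0^2$ on $\Sigma$. If $f$ is space-like, then $B<0$,
so $\sigma\kappa<0$ and $K>0$. This is (1). If $f$ is time-like, then
$B>0$ and $K$ has the sign of $\sigma\kappa$. If also $\mu_0(s_0)=0$,
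then $\sigma\kappa=B>0$ at $p$. This is (2).

Finally, the eigenvalues of $t^2W$ at $p$ are
$\pm\sqrt{-\sigma\kappa/|B|}$. They are distinct and non-zero, and they
are real exactly when $\sigma\kappa<0$. These properties persist near
$p$, which proves (3) and (4).
\end{proof}

\section{Examples and the corrected clauses}\label{sec:ex}

\begin{Example}[Theorem A (3)]
The printed clause says that the two sides of $\Sigma$ have different
causal types whenever $\Gamma$ is of type $S$ and $\mb d(s_0)$ is
light-like. For $f=(s,t^2,t^2+t^4)$ we get $D=-16t^2(1+t^2)$, so both
sides are time-like. For the cuspidal edge
$f=(s,\,t^2/2,\,(1+s)t^2/2+t^3/3)$ we get $D(s,0)=1-(1+s)^2$, so both
types occur on each side near the origin. Our version agrees with the
statement in the body of that paper, \cite[Theorem 3.3 (4)]{FKPUY}.
\end{Example}

\begin{Example}[Theorem A (7)]
For $i_p=3$ the printed clause says that $K$ has the same sign on both
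sides. The cuspidal edge $f=(s,\,(s^2+t^2)/2,\,t^2/2+t^3/3)$ has order
three at the origin, with $L=-(1+t)$, $M=0$ and $N=1$. So
$K=(1+t)/(tD^2)$ changes sign. Here too our version agrees with
\cite[Theorem 3.3 (4)]{FKPUY}.
\end{Example}

\begin{Example}[Theorem G (3)]
The printed clause says that the principal curvatures are real if $K>0$
and non-real if $K<0$. This is right for space-like $f$, but for
time-like $f$ the two cases must be exchanged. Indeed, take the unit
circle as $\gamma$, with $\sigma=1$ and $y=t^3/3$ in \eqref{eq:NF}, as in
\cite[Example 5.5]{FKPUY}. Then $f$ is time-like, $H$ is bounded and
$K\to+\infty$, so $H^2-K<0$ near $\Sigma$. Our version agrees with the
discriminant computed in \cite[Section 5]{FKPUY}.
\end{Example}

\appendix
\section{Coordinates for edges of order four}

\begin{Proposition}\label{prop:NF}
Let $f$ be of order four. Near $p$ there is a change of coordinates,
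fixing $\Sigma$ pointwise and preserving its sides, which puts $f$ in the
form \eqref{eq:NF}. In the new coordinates every point of $\Sigma$ still
has order four. The Euclidean singular curvature is $\sigma\kappa/2$.
\end{Proposition}

\begin{proof}
The map $(u,r,z)\mapsto\Gamma(u)+r\mb n(u)+z\mb v$ is a local
diffeomorphism at $(s_0,0,0)$. So we can write
$f=\Gamma(u)+r\mb n(u)+z\mb v$, where $u-s$, $r$ and $z$ are all
$O(t^2)$. On $\Sigma$,
$$
f_{tt}=u_{tt}\Gamma'+r_{tt}\mb n+z_{tt}\mb v,\qquad
0=D=-\inner{\Gamma'}{f_{tt}}^2=-z_{tt}^2.
$$
Hence $z=O(t^3)$, and $r_{tt}\ne0$ because $f_{tt}$ and $\Gamma'$ are
independent. With $\sigma:=\sgn r_{tt}$ we get $\mb u=\sigma\mb n$, so
the singular curvature is $\sigma\kappa/2$.

Write $r=\sigma(th)^2/2$ with $h$ smooth and positive, and take $(u,th)$
as the new $(s,t)$. This multiplies both $t$ and $\Delta$ by positive
functions, so $\Delta/t^4$ remains smooth and non-zero. Now $f$ has the
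form \eqref{eq:NF} with $y:=\sigma z=O(t^3)$, and it remains to identify
the coefficients of $y$.

For fixed $s$, the section in the definition of $\mu$ is
$t\mapsto(t^2/2,\,y)$ in the basis $\sigma\mb n,\sigma\mb v$. By
\eqref{eq:mu},
$$
\frac{t^2}2=\frac{w^2}2+O(w^4),\qquad
y=\frac{\mu_0}3w^3+\frac{\mu_1}8w^4+O(w^5).
$$
The first relation gives $w=t+O(t^3)$, and then the second gives the
expansion in \eqref{eq:NF}.
\end{proof}

\end{document}
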